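# Optimal hypercontractivity and twisted property RD for non Kac orthogonal free quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the optimal time for $L_2\to L_p$ hypercontractivity of the heat semigroup on every orthogonal free quantum group $O_F^+$ when $p\ge 3$, and for all $p>2$ when $\|F\|^2\le e/2$. In the remaining cases we determine it within $4\%$. The proof rests on a sum of squares formula for the gradient form of the length function. We also characterize the multipliers for which the twisted property RD holds.

## 1. Introduction

Haagerup's inequality [Ha78] bounds the operator norm of an element of given length in a free group algebra by its $\ell^2$-norm. Vergnioux [Ve07] extended this Property RD to the duals of the orthogonal free quantum groups $O_F^+$ of Kac type. Outside the Kac case the $2$-norm has to be twisted by a multiplier [BhVoZa15]. Brannan, Vergnioux and Youn [BVY21] found a necessary condition on the multiplier. They used it to rule out the twist of [BhVoZa15] for non Kac $O_F^+$ of rank $N\geq 3$, and asked whether it is sufficient.

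Property RD also gave the first hypercontractivity estimates for the heat semigroup $(T_t)$ of $O_N^+$ [FHLUZ17]. These were improved in [BVY21], where the asymptotics of the optimal time were conjectured. Zhang [Zh26] recently found the optimal times for all $O_F^+$ of Kac type. His proof follows the work of Xie and Zhang on free groups [XiZh26] and uses traciality in an essential way.

Much less is known in the non Kac case. Youn [Yo21] computed the optimal time for ultracontractivity. For hypercontractivity, [BVY21, Proposition 4.2] shows that $T_t$ is eventually a contraction from $L_2$ to $L_p$, and to our knowledge no optimal time was known. For a different non-tracial family, the $q$-Araki–Woods algebras, Wu [Wu26] obtained optimal times by tensorizing a qubit inequality, following earlier work of Lee and Ricard [LeRi11].

In this article we prove that, for every $F$ and every $p\ge3$,
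$$\|T_t\|_{L_2(O_F^+)\to L_p(O_F^+)}\le 1\iff t\ \ge\ \frac{\operatorname{Tr}(F^*F)}2\,\log\frac{\sinh\big(\frac2{p'}\log\|F\|\big)}{\sinh\big(\frac2p\log\|F\|\big)} .$$
The same holds for all $p>2$ if $\|F\|^2\le e/2$ (Theorem 4.3). The ratio is read as $p-1$ in the Kac case, and it is the function that appears in [Wu26]. For $2<p<3$ and $\|F\|^2>e/2$ we do not obtain the exact time: we only show that this formula is correct within $4\%$ (Corollary 4.4).

Here, as in [Wu26], the $L_p$-norms come from the symmetric embedding. For the one-sided embedding used in [BVY21] we determine the optimal time, in the same range of $p$, up to an additive error $\frac12\operatorname{Tr}(F^*F)\log2$ (Corollary 4.5). We also answer the question on Property RD positively (Theorem 3.6).

The proof differentiates the $L_p$-norm along the semigroup generated by the length function. Yao [Ya26] used this flow, together with the spectral calculus of derivations, to prove tracial logarithmic Sobolev inequalities. We add two ingredients. The gradient form of the length function is a sum of squares of elements of smaller length (Proposition 3.3), which allows an induction. The derivative of the norm is controlled by an operator mean of a left and a right gradient norm (Proposition 4.2), and the modular group affects these two norms in opposite ways.

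Section 2 collects notation and known results. Section 3 deals with the length function and with Property RD. The applications to hypercontractivity are in Section 4.

## 2. Preliminaries

### 2.1. The free orthogonal quantum groups

Fix $N\ge2$ and $F\in GL_N(\mathbb C)$ with $F\bar F=\pm1$. We refer to [BVY21, §2] for the following facts. The irreducible representations $u^k$ of $O_F^+$ act on spaces $H_k\subset H_1^{\otimes k}$, and $u^m\otimes u^n=\bigoplus_{j=0}^{m\wedge n}u^{m+n-2j}$. The modular matrix $Q_k$ is the restriction of $Q_1^{\otimes k}$, and $\|Q_k\|=\|Q_k^{-1}\|=\|F\|^{2k}$.

Write $N_q=\operatorname{Tr}(F^*F)=\operatorname{Tr}Q_1=q+q^{-1}$ with $0<q\le1$. Put $[n]=\frac{q^{-n}-q^n}{q^{-1}-q}$, $d_k=[k+1]$ and
$$z=q^2,\qquad \beta=4\log\|F\| .$$
Since $N_q\ge\|F\|^2+\|F\|^{-2}$, we have $z\le e^{-\beta}$. As in [BVY21], we assume $q<1$. This only excludes the Kac case with $N=2$, whose optimal times are in [Zh26].

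Let $\mathcal O_k$ be the span of the coefficients $u^k_{\xi,\eta}$. Put $\mathcal O=\bigoplus_k\mathcal O_k$ and $\mathcal O_{\le n}=\bigoplus_{k\le n}\mathcal O_k$, and write $x_k$ for the components of $x\in\mathcal O$.

Let $t_j\in H_j\otimes H_j$ be an invariant vector of norm $\sqrt{d_j}$. For $l=m+n-2j$, let $A_l^{m,n}:H_l\to H_m\otimes H_n$ be the compression of $\mathrm{id}\otimes t_j\otimes\mathrm{id}$. With $A=A^{m,n}_l$ we have
$$(u^m_{\xi,\eta}u^n_{\xi',\eta'})_l=\|A\|^{-2}\,u^l_{A^*(\xi\otimes\xi'),\,A^*(\eta\otimes\eta')},\tag{2.1}$$
and by [Ve07, Lemma 4.8] or [BrCo18],
$$\|A_l^{m,n}\|^2=\frac{[m+n+1-j]!\,[m-j]!\,[n-j]!\,[j]!}{[m]!\,[n]!\,[l+1]!}.\tag{2.2}$$

Apply the inclusion $H_k\subset H_n\otimes H_{k-n}$ to both vectors of a coefficient. This gives a linear map $\mathcal O_k\to\mathcal O_n\otimes\mathcal O_{k-n}$, $x\mapsto\sum x'\otimes x''$, with $\sum x'x''=x$. We call it the *splitting of $x$ at $n$*. Splittings are coassociative and commute with the modular group. Conjugation reverses the order of tensor factors, so the splitting of $x^*$ at $k-n$ is $\sum x''^*\otimes x'^*$.

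### 2.2. Non-commutative $L_p$-spaces

Let $M=L_\infty(O_F^+)$, with Haar state $h$ and modular group $\sigma$. Let $\rho$ be the density of $h$ in Haagerup's space $L_1(M)$. We define $L_p(O_F^+)$ by the norm
$$\|x\|_p=\|\rho^{1/2p}x\rho^{1/2p}\|_{L_p(M)}.$$
These spaces form an interpolation scale, with duality $(x|y)=\operatorname{tr}(\rho^{1/2}x^*\rho^{1/2}y)$ [Ko84].

We say that $x$ has *frequency* $\omega$ if $\sigma_t(x)=e^{it\omega}x$. Then
$$\rho^sx=e^{s\omega}x\rho^s,\qquad\|x\|_2^2=e^{\omega/2}h(x^*x).\tag{2.3}$$
The modular group acts on $\mathcal O_k$ through $Q_k\otimes Q_k$. So every $x\in\mathcal O$ is an orthogonal sum of elements $x_{k,\omega}\in\mathcal O_k$ of frequency $\omega$, with $|\omega|\le k\beta$. The frequency $\beta$ occurs in $\mathcal O_1$.

We use Haagerup's reduction in the following form [HJX10, Theorems 2.1 and 4.1]. Let $P$ be a normal unital completely positive (ucp) map on $M$ that commutes with $\sigma$ and is symmetric for $h(x^*y)$. Then $h$, $\sigma$ and $P$ extend to $R=M\rtimes_\sigma\mathbb Z[\frac12]$, and the $L_p$-norms are preserved.

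There are finite subalgebras $R_n\subset R$ with $h$-preserving conditional expectations $\Phi_n$. These commute with $\sigma$ and converge pointwise $*$-strongly to the identity. On $R_n$, the state $h$ has a bounded invertible density with respect to a finite trace, and this density lies in the group algebra of $\mathbb Z[\frac12]$. The extension of $P$ is a bimodule map over that algebra. Hence it preserves $R_n$ and is symmetric for the trace. Recall also that bounded $*$-strong convergence implies convergence in every norm $\|\cdot\|_p$ with $p<\infty$.

### 2.3. The heat semigroup

The heat semigroup $T_t$ acts on $\mathcal O_k$ by $e^{-t\lambda(k)}$, where $\lambda(k)=U_k'(N_q)/U_k(N_q)$ and $U_k$ are the Chebyshev polynomials. Put
$$\ell_k=N_q\lambda(k),\qquad\tau_k=\ell_k-\ell_{k-1}-1 .$$
With $q=e^{-\psi}$ we have $\ell_k=\coth\psi\,\big((k+1)\coth((k+1)\psi)-\coth\psi\big)$, which is convex in $k$. Thus $0=\tau_1\le\tau_2\le\tau_3\le\cdots$, and
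$$\tau_2=\frac{2z}{1+z+z^2},\qquad\tau_3=\frac{4z}{1+z^2}-\tau_2=2z+\frac{2z^2(1-z-z^2-z^3)}{(1+z^2)(1+z+z^2)}.\tag{2.4}$$
Both increase with $z$, since $\tau_2=\frac2{N_q^2-1}$ and $\tau_3=\frac4{N_q^2-2}-\frac2{N_q^2-1}$.

For $1<p<\infty$ we set
$$B_p(\omega)=\frac{\sinh(\omega/2p')}{\sinh(\omega/2p)},\qquad B_p(0)=p-1,\qquad B_p=B_p(\beta).$$
Then $B_{p'}=1/B_p$. For $p\ge2$, $B_p(\omega)$ increases with $|\omega|$.

## 3. On the length function and Property RD for $\widehat{O_F^+}$

### 3.1. The gradient form of the length function

Let $L$ be multiplication by $k$ on $\mathcal O_k$, and put $P_t=e^{-tL}$ and
$$\Gamma(x,y)=\tfrac12\big(L(x)y+xL(y)-L(xy)\big).$$
For $x\in\mathcal O_m$ and $y\in\mathcal O_n$ we have $\Gamma(x,y)_{m+n-2j}=j\,(xy)_{m+n-2j}$. Splitting $x$ at $m-i$ and $y$ at $i$, we define
$$C_i(x,y)=q^id_i\sum x'\,h(x''y')\,y''.$$
Put $f_i(n)=\prod_{s=0}^{i-1}(1-z^{n-s})$, which vanishes for $0\le n<i$.

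**Lemma 3.1.** *For $i,j\le m\wedge n$ and $l=m+n-2j$,*
$$C_i(x,y)_l=\frac{f_i(j)\,f_i(m+n+1-j)}{f_i(m)f_i(n)}\,(xy)_l .$$

*Proof.* Take $x=u^m_{\xi,\eta}$ and $y=u^n_{\xi',\eta'}$. By (2.1) with $l=0$, the element $q^{-i}C_i(x,y)$ is the coefficient of $u^{m-i}\otimes u^{n-i}$ given by the images of $\xi\otimes\xi'$ and $\eta\otimes\eta'$ under $\mathrm{id}\otimes t_i^*\otimes\mathrm{id}$. Its component of length $l$ is zero if $j<i$.

If $j\ge i$, then $(A_l^{m-i,n-i})^*(\mathrm{id}\otimes t_i^*\otimes\mathrm{id})=(A_l^{m,n})^*$ on $H_m\otimes H_n$, up to a phase. By (2.1) and (2.2), the component is therefore $(xy)_l$ times
$$\frac{\|A_l^{m,n}\|^2}{\|A_l^{m-i,n-i}\|^2}=\prod_{s=0}^{i-1}\frac{[j-s][m+n+1-j-s]}{[m-s][n-s]}.$$
We conclude with $[n]=q^{1-n}(1-z^n)/(1-z)$. ∎

**Lemma 3.2.** *There are power series $\gamma_i(y)=\sum_{\alpha\ge0}\gamma_{i,\alpha}y^\alpha$, $i\ge1$, convergent for $|y|<z^{2i-1}$, such that $\gamma_{i,\alpha}\ge0$, $\gamma_{i,0}=(1-z^i)^{-1}$ and*
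$$j=\sum_{i=1}^j\gamma_i(z^J)\,f_i(j)f_i(J-j)\qquad(0\le2j<J).\tag{3.1}$$

*Proof.* Define
$$\gamma_1(y)=\frac1{(1-z)(1-y/z)},\qquad\gamma_i(y)=\frac{\gamma_{i-1}(y/z^2)-z^{i-1}\gamma_{i-1}(y)}{(1-z^i)(1-y/z^i)}.$$
The claims on the coefficients and on convergence follow by induction.

Put $y=z^J$ and $\zeta_j=z^j+yz^{-j}$. Then
$$f_i(j)f_i(J-j)=z^{-\binom i2}\prod_{s<i}(\zeta_s-\zeta_j),\qquad\zeta_j-\zeta_{j+i}=z^j(1-z^i)(1-yz^{-2j-i}).$$
By the second identity and induction on $i$, the divided difference of the function $\zeta_j\mapsto j$ at the nodes $\zeta_j,\dots,\zeta_{j+i}$ equals $(-1)^iz^{-\binom i2-ij}\gamma_i(yz^{-2j})$. So (3.1) is Newton's interpolation formula. ∎

Define $v_i(n)\in\ell_2$ by $v_i(n)=f_i(n)\big(\sqrt{\gamma_{i,\alpha}}\,z^{\alpha(n+1/2)}\big)_{\alpha\ge0}$ for $n\ge i$, and $v_i(n)=0$ otherwise. For $m,n\ge i$,
$$(v_i(m)|v_i(n))=f_i(m)f_i(n)\,\gamma_i(z^{m+n+1})\ge0 .$$

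Let $\mathcal B_i$ be a basis of $\mathcal O_i$, orthonormal for $h(a^*b)$ and made of eigenvectors of $\sigma$. For $x\in\mathcal O_k$ split at $i$ and $b\in\mathcal B_i$, put
$$x^b=(q^id_i)^{1/2}\sum h(b^*x')\,x''\in\mathcal O_{k-i},$$
and put $x^b=0$ if $k<i$. Then $C_i(x^*,y)=\sum_{b\in\mathcal B_i}(x^b)^*y^b$. Lemma 3.1 with $l=0$ gives, for $i\le k$,
$$\sum_{b\in\mathcal B_i}h\big((x^b)^*x^b\big)=a_i(k)\,h(x^*x),\qquad a_i(k)=\frac{f_i(k+1)}{f_i(k)}=\frac{1-z^{k+1}}{1-z^{k+1-i}}.\tag{3.2}$$

Let $\Omega\subset\mathcal O\otimes\mathcal O$ be the kernel of the multiplication. It is an $\mathcal O$-bimodule with involution $(a\otimes b)^*=-b^*\otimes a^*$, and $\partial x=1\otimes x-x\otimes1$ is a $*$-preserving derivation. We restrict to $\Omega$ the sesquilinear map
$$\langle a\otimes b,a'\otimes b'\rangle=-\tfrac12\,b^*L(a^*a')\,b'.\tag{3.3}$$
It satisfies $\langle\partial(x)y,\partial(\hat x)\hat y\rangle=y^*\Gamma(x^*,\hat x)\hat y$.

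For $x\in\mathcal O_k$ split at $n$, put $\partial_{\le n}x=\sum\partial(x')x''$ and $\partial_n=\partial_{\le n}-\partial_{\le n-1}$. The Leibniz rule gives $(\partial_{\le n}x)^*=\partial(x^*)-\partial_{\le k-n}(x^*)$. Hence
$$\partial x=\sum_{n=1}^k\partial_nx,\qquad(\partial_nx)^*=\partial_{k+1-n}(x^*).\tag{3.4}$$

**Proposition 3.3.** *For $x\in\mathcal O_k$, $y\in\mathcal O_{k'}$, $n\le k$ and $n'\le k'$,*
$$\langle\partial_{\le n}x,\partial_{\le n'}y\rangle=\sum_{i\ge1}(v_i(n)|v_i(n'))\sum_{b\in\mathcal B_i}(x^b)^*y^b .$$
*Moreover $P_t$ extends to a normal ucp map on $M$, which commutes with $\sigma$ and is symmetric for $h(x^*y)$.*

*Proof.* For $n=k$ and $n'=k'$ the left side is $\Gamma(x^*,y)$, and Lemma 3.1 and (3.1) show that both sides have the same components. In general, apply this case to $x'$ and $y'$ and use coassociativity in the form $\sum(x')^bx''=x^b$.

Thus $\Gamma(x^*,x)$ is a sum of squares for every $x\in\mathcal O$. Applying the counit $\varepsilon$ gives $\varepsilon(L(x^*x))\le0$ when $\varepsilon(x)=0$. By Schoenberg's correspondence, $\varepsilon\circ P_t$ is a state. So $P_t=(\mathrm{id}\otimes\varepsilon P_t)\Delta$ extends to a normal ucp map [CiFrKu14]. The other properties hold because $P_t$ is scalar on each $\mathcal O_k$. ∎

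*Remark.* It is asserted in [BrRu17, Remark 5.13] that $e^{-tk}$ is not positive definite, so we give an independent check. Differentiating the identity $\frac1{2\pi}\int_{-2}^2\frac{U_k(s)\sqrt{4-s^2}}{N_q-s}\,ds=q^{k+1}$ with respect to $N_q$ leads to
$$k=\sqrt{N_q^2-4}\;\lambda(k)+\frac1\pi\int_{-2}^2\Big(1-\frac{U_k(s)}{U_k(N_q)}\Big)\frac{\sqrt{4-s^2}}{(N_q-s)^2}\,ds .$$
This is a Lévy–Khintchine formula, since the multipliers $U_k(s)/U_k(N_q)$ are ucp [DFY14].

### 3.2. $L_r$-estimates for the gradient

For $c\in\mathbb R^k$ and $1\le i\le k$ put
$$E_i(c)=a_i(k)\,\Big\|\sum_{n=1}^kc_n\big(v_i(n)-v_i(n-1)\big)\Big\|^2 .$$

**Lemma 3.4.** *If $0\le c_1\le\dots\le c_k$, then*
$$\sum_{i=1}^kE_i(c)\le\sum_{i=1}^kc_i^2,\qquad E_i(c)\ge\big(1-z(1+\tau_k)\big)c_i^2\quad(2\le i\le k).$$

*Proof.* For $n,n'\le k$ put $G(n,n')=\sum_ia_i(k)(v_i(n)|v_i(n'))$. For $n\le n'$, formula (3.1) with $j=n$ and $J=n+n'+1$ reads
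$$\sum_ia_i(n')\,(v_i(n)|v_i(n'))=n .$$
Since $a_i(k)$ decreases with $k$, we get $G(n,n')\le n\wedge n'$, with equality if $n$ or $n'$ equals $k$. Let $b_n=c_n-c_{n+1}$, where $c_{k+1}=0$. Then $b_nb_{n'}\ge0$ for $n,n'<k$, so
$$\sum_iE_i(c)=\sum_{n,n'}b_nb_{n'}G(n,n')\le\sum_{n,n'}b_nb_{n'}(n\wedge n')=\sum_ic_i^2 .$$

For the second inequality we keep only the coordinate $\alpha=0$ of $v_i(n)$. It equals $f_i(n)(1-z^i)^{-1/2}$, which increases with $n$ and vanishes for $n<i$. Hence $E_i(c)\ge m_ic_i^2$, where $m_i=a_i(k)f_i(k)^2/(1-z^i)$.

If $k=2$, then $m_2=(1-z)(1-z^2)(1-z^3)\ge1-z-z^2$. By (2.4), $\tau_2\ge z$ as long as $z+z^2\le1$.

If $k\ge3$, then $m_i\ge(1-z)\prod_{s\ge2}(1-z^s)^2\ge1-z-2z^2$. By (2.4), $\tau_k\ge\tau_3\ge2z$ as long as $z\le\frac12$.

For larger $z$, in either case, the monotonicity of $\tau_2$ and $\tau_3$ gives $z(1+\tau_k)\ge1$, and there is nothing to prove. ∎

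For $r\ge2$ and $\xi\in\Omega$ define
$$\|\xi\|_r^2=\big\|\rho^{1/r}\langle\tilde\xi,\tilde\xi\rangle\rho^{1/r}\big\|_{L_{r/2}(M)},\qquad\tilde\xi=(\sigma_{-i/2r}\otimes\sigma_{-i/2r})\xi .$$
For instance, $\|\partial x\|_2^2=\sum_kk\|x_k\|_2^2$.

To each pair $(k,\omega)$ we attach the numbers
$$K(i)=\min(i,\ k-i-\omega/\beta),\qquad\kappa_i=K(i)-K(i-1),$$
where $\omega/\beta=0$ if $\beta=0$. We have $K(0)=0$, $1\ge\kappa_1\ge\dots\ge\kappa_k\ge-1$ and $K(i)\le i-1+\kappa_i$. Replacing $\omega$ by $-\omega$ changes $\kappa_i$ into $-\kappa_{k+1-i}$.

**Lemma 3.5.** *Let $r\ge2$ and $g=e^{\beta(1/2-1/r)}$. Assume that $\|y\|_r^2\le\sum_kw_k\|y_k\|_2^2$ for all $y\in\mathcal O_{\le n-1}$. Let $x\in\mathcal O_{\le n}$, let $c^{k,\omega}\in\mathbb R^k$, and put $\xi=\sum_{k,\omega}\sum_jc_j^{k,\omega}\partial_jx_{k,\omega}$. Then*
$$\|\xi\|_r^2\le\sum_{k,\omega}\|x_{k,\omega}\|_2^2\sum_{i=1}^kw_{k-i}\,g^{K(i)}E_i(c^{k,\omega}).$$

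*Proof.* Let $\mu_{i,\alpha}^{k,\omega}$ be the coordinates of $\sum_jc_j^{k,\omega}(v_i(j)-v_i(j-1))$. By Proposition 3.3,
$$\langle\tilde\xi,\tilde\xi\rangle=\sum_{i\geq 1}\sum_{\alpha}\sum_{b\in\mathcal B_i}y_{\alpha,b}^*\,y_{\alpha,b},\qquad y_{\alpha,b}=\sum_{k,\omega}e^{\omega/2r}\mu_{i,\alpha}^{k,\omega}\,(x_{k,\omega})^b\in\mathcal O_{\le n-1}.$$
The triangle inequality in $L_{r/2}(M)$ gives $\|\xi\|_r^2\le\sum\|y_{\alpha,b}\rho^{1/r}\|_{L_r(M)}^2$.

Let $\omega'$ be the frequency of $b$. Then $(x_{k,\omega})^b$ has length $k-i$ and frequency $\omega-\omega'$, so these elements are mutually orthogonal. By (2.3) and the assumption,
$$\|y_{\alpha,b}\rho^{1/r}\|_{L_r(M)}^2\le\sum_{k,\omega}w_{k-i}\,(\mu_{i,\alpha}^{k,\omega})^2\,e^{-\omega'(\frac12-\frac1r)}\,e^{\omega/2}\,h\big(|(x_{k,\omega})^b|^2\big).$$
In a nonzero term, $|\omega'|\le i\beta$ and $|\omega-\omega'|\le(k-i)\beta$. Hence $-\omega'\le\beta K(i)$. Summing over $b$ and $\alpha$ with (3.2) gives the result. ∎

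### 3.3. The optimal twist for Property RD

This subsection is independent of the rest of the article. Let $D=(D_k)$ with $D_k\in B(H_k)$, and put $\|a\|_{\rm HS}^2=\operatorname{Tr}(Q_ka^*a)$. By [BVY21, (3.4)], Property $RD_D$ is equivalent to the existence of a polynomial $\Pi$ such that
$$\|(A_l^{k,n})^*(a\otimes b)A_l^{k,n}\|_{\rm HS}\le\Pi(k)\,\|aD_k\|_{\rm HS}\|b\|_{\rm HS}\tag{3.5}$$
for all admissible $k,n,l$ and all $a\in B(H_k)$, $b\in B(H_n)$. The case $l=0$ is called $RD_D^0$. By [BVY21, Proposition 3.2], it amounts to
$$\|Q_k\|\,Q_k^2\le\Pi(k)^2\,D_kQ_kD_k^*\qquad(k\ge0).\tag{3.6}$$

**Theorem 3.6.** *Property $RD_D$ is equivalent to (3.6). In particular, up to polynomial factors, the smallest admissible twisted norm is given by $D_k=\|F\|^kQ_k^{1/2}$.*

*Proof.* We refine the proof of [BVY21, Proposition 3.4]. Let $l=k+n-2j$. Let $\jmath$ be the antilinear map on $H_j$ defined by $t_j$, and let $e_{st}$ be matrix units for an eigenbasis of $Q_j$, with eigenvalues $\lambda_s$. Write $a=\sum a_{st}\otimes e_{st}$ and $b=\sum\jmath^*e_{st}\jmath\otimes b_{st}$.

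That proof shows that the left side of (3.5) is at most $\sum\|a_{st}\|_{\rm HS}\|b_{st}\|_{\rm HS}$, and that $\|b\|_{\rm HS}^2=\sum\lambda_s^{-1}\lambda_t^{-2}\|b_{st}\|_{\rm HS}^2$. By Cauchy–Schwarz, the square of the left side is at most $\|b\|_{\rm HS}^2$ times
$$\sum\lambda_s\lambda_t^2\|a_{st}\|_{\rm HS}^2\le\|Q_j\|\,\|Q_{k-j}\|\sum\lambda_t^2\,\|a_{st}Q_{k-j}^{1/2}\|_{\rm HS}^2=\|Q_k\|\operatorname{Tr}(aQ_k^2a^*).$$
Under (3.6) this is at most $\Pi(k)^2\|aD_k\|_{\rm HS}^2$. ∎

## 4. Applications: Optimal Hypercontractivity of the Heat Semigroup on $O_F^+$

### 4.1. A lower bound

The necessary condition comes from the usual expansion near the unit; compare [BVY21, Lemma 4.3] and [Wu26].

**Lemma 4.1.** *Let $1<p\le r<\infty$. If $\|T_t\|_{L_p\to L_r}\le1$, then $e^{2t/N_q}\ge B_r/B_p$.*

*Proof.* We construct $y=y^*\in\mathcal O_1$ with $\|y\|_2=1$ and, for $1<s<\infty$, elements $x_s(\epsilon)\in M$ such that
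$$\|x_s(\epsilon)\|_s=1,\qquad x_s(\epsilon)=1+\epsilon y+O(\epsilon^2),\qquad h(x_s(\epsilon))=1-\tfrac12B_s\epsilon^2+O(\epsilon^3).\tag{4.1}$$
If $\beta=0$, take any such $y$ and normalize $1+\epsilon y$.

If $\beta>0$, take $y_+\in\mathcal O_1$ of frequency $\beta$ with $\|y_+\|_2^2=\frac12$. Put $y_-=y_+^*$ and $y=y_++y_-$. Consider the unitary $v=\exp(c\epsilon(y_--y_+))$, where $2c\sinh(\beta/2s)=1$, and set $x_s(\epsilon)=\sigma_{i/2s}(v)\sigma_{-i/2s}(v^*)$. Then $\rho^{1/2s}x_s(\epsilon)\rho^{1/2s}=v\rho^{1/s}v^*$ has norm one. By (2.3), the first order term of $x_s(\epsilon)$ is $\epsilon y$. The second order term of $h(x_s(\epsilon))=\operatorname{tr}(\rho^{1/s'}v\rho^{1/s}v^*)$ is
$$-c^2\epsilon^2\Big(\cosh\tfrac\beta2-\cosh\big(\tfrac\beta2-\tfrac\beta s\big)\Big)=-\tfrac12B_s\epsilon^2 .$$

Now Hölder's inequality gives
$$1\ge\operatorname{Re}\big(x_{r'}(\epsilon')\,\big|\,T_tx_p(\epsilon)\big)=1-\tfrac12B_{r'}\epsilon'^2-\tfrac12B_p\epsilon^2+e^{-t/N_q}\epsilon\epsilon'+O(|\epsilon|^3+|\epsilon'|^3).$$
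Hence $e^{-2t/N_q}\le B_pB_{r'}$. ∎

### 4.2. From gradient estimates to $L_p$-estimates

Fix $p>2$ and put $\phi(a,b)=\frac{a^{p-1}-b^{p-1}}{a-b}$. Then $\phi(e^{\omega/2p},e^{-\omega/2p})=B_p(\omega)$. Set
$$(r,\theta)=(p,1)\ \text{ if }p\ge3,\qquad(r,\theta)=(4,\,2-4/p)\ \text{ if }p<3 .$$
In both cases $\frac1p=\frac{1-\theta}2+\frac\theta r$. Define a function $\mathfrak m$, homogeneous of degree one, by
$$\phi(a,b)=\mathfrak m\big(a^{(p-2)/\theta},b^{(p-2)/\theta}\big)^\theta .$$

The function $\mathfrak m(t,1)$ is operator monotone, by Löwner's criterion.

* For $p\ge3$ it is a power difference mean [HiKo99]: it equals $t+\frac{t-1}{t^\gamma-1}$ with $\gamma=\frac1{p-2}\le1$. For $\gamma<1$, the function $\frac{t^\gamma-1}{t-1}=\frac{\sin\pi\gamma}\pi\int_0^\infty\frac{v^\gamma\,dv}{(v+1)(v+t)}$ maps the upper half-plane into the lower one.
* For $p<3$ we have $\mathfrak m(t,1)^\theta=(p-1)\int_0^1(vt^{2/p}+1-v)^{p-2}dv$. For $t$ in the upper half-plane, the integrand has argument in $[0,\theta\arg t]$.

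By [KuAn80], there is therefore a finite positive measure $\nu$ on $[0,1]$ such that
$$\mathfrak m(a,b)=\int H_s(a,b)\,d\nu(s),\qquad H_s(a,b)=\Big(\frac sa+\frac{1-s}b\Big)^{-1}.$$

**Proposition 4.2.** *Let $\xi_s,\eta_s:\mathcal O_{\le n}\to\Omega$ be linear maps with $s\xi_s+(1-s)\eta_s=\partial$. Suppose they are continuous in $s\in[0,1]$ and have range in a fixed finite-dimensional subspace. Assume that, for some $W_{k,\omega}>0$ and all $x\in\mathcal O_{\le n}$,*
$$A(x):=\int\Big(s\|\xi_s(x)^*\|_r^2+(1-s)\|\eta_s(x)\|_r^2\Big)d\nu(s)\le\sum_{k,\omega}k\,W_{k,\omega}\|x_{k,\omega}\|_2^2 .$$
*Then, for all $x\in\mathcal O_{\le n}$,*
$$\|x\|_p^2\le|h(x)|^2+\sum_{k\ge1,\,\omega}W_{k,\omega}^\theta\|x_{k,\omega}\|_2^2 .$$

*Proof.* Fix $\epsilon>0$ and put $P=P_\epsilon$. Write $\|\cdot\|_{r,P}$ and $A_P$ for the quantities obtained by replacing $-\frac12L$ with $P$ in (3.3). For $\zeta\in\mathbb C$ put $x(\zeta)=\sum W_{k,\omega}^{(\theta-\zeta)/2}x_{k,\omega}$. We first prove that
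$$\|x\|_p^p-\|Px\|_p^p\le\frac p2\,\|x\|_p^{p-2}\,\sup_{t\in\mathbb R}\|\partial x(it)\|_{2,P}^{2(1-\theta)}\ \sup_{t\in\mathbb R}A_P(x(1+it))^\theta .\tag{4.2}$$

*Reduction to a finite algebra.* Apply the expectations $\Phi_m$ of §2.2 to the elements of $\mathcal O$, and $\Phi_m\otimes\Phi_m$ to those of $\Omega$. This preserves the relation $s\xi_s+(1-s)\eta_s=\partial$. As $m\to\infty$, all norms in (4.2) converge. The convergence is uniform in $s$ and $t$, because the elements involved stay in bounded subsets of finite-dimensional spaces.

So we may work in a finite algebra $(R_m,\operatorname{tr})$ in which $\rho$ is bounded and invertible. There $P$ is symmetric for $\operatorname{tr}$ and is a bimodule map over the powers of $\rho$. We may also assume $\|x\|_p=1$.

Let $\mathcal H$ be the Hilbert bimodule obtained from $R_m\otimes R_m$ with the inner product $(a\otimes b\,|\,a'\otimes b')=\operatorname{tr}(b^*P(a^*a')b')$. The involution is antiunitary on $\mathcal H$, and $a\rho^\zeta\otimes b=a\otimes\rho^\zeta b$ in $\mathcal H$. Subscripts $\mathrm L$ and $\mathrm R$ denote the commuting left and right actions.

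*The mean.* Put $\xi^{(r)}=\rho^{1/2r}\xi\rho^{1/2r}=\tilde\xi\rho^{1/r}$. Let $a,b\ge0$ have norm at most one in $L_{r/(r-2)}(\operatorname{tr})$. Hölder's inequality and the involution give
$$(\eta^{(r)}|\,b_{\rm R}\,\eta^{(r)})\le\|\eta\|_{r,P}^2,\qquad(\xi^{(r)}|\,a_{\rm L}\,\xi^{(r)})\le\|\xi^*\|_{r,P}^2 .$$
For positive scalars $a,b$ and vectors $\xi,\eta$, Cauchy–Schwarz gives
$$H_s(a,b)\,\|s\xi+(1-s)\eta\|^2\le sa\|\xi\|^2+(1-s)b\|\eta\|^2 .$$
We apply this in the joint spectral decomposition of $a_{\rm L}$ and $b_{\rm R}$ and integrate against $\nu$. For every $y$ in the image of $\mathcal O_{\le n}$ we obtain
$$\big((\partial y)^{(r)}\,\big|\,\mathfrak m(a_{\rm L},b_{\rm R})\,(\partial y)^{(r)}\big)\le A_P(y).\tag{4.3}$$

*The chain rule.* Put $X=\rho^{1/2p}x\rho^{1/2p}$ and $Y=X|X|^{p-2}$. By convexity,
$$1-\|Px\|_p^p\le p\operatorname{Re}\operatorname{tr}\big(Y^*(X-PX)\big)=\frac p2\operatorname{Re}(\partial Y|\partial X).$$
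We claim that
$$\operatorname{Re}(\partial Y|\partial X)\le\big(\partial X\,\big|\,\phi(|X^*|_{\rm L},|X|_{\rm R})\,\partial X\big).\tag{4.4}$$
If $X=X^*$, then $\partial Y$ is obtained from $\partial X$ by applying the divided difference of $t|t|^{p-2}$ at $(X_{\rm L},X_{\rm R})$. At a point $(t,t')$ this divided difference is at most $\phi(|t|,|t'|)$, which proves (4.4). In general, apply this to $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ and $\mathrm{id}\otimes P$. The two corners contribute equally, because the involution is antiunitary and $\phi$ is symmetric.

*Interpolation.* Put $a=|X^*|^{(p-2)/\theta}$ and $b=|X|^{(p-2)/\theta}$. They have norm one in $L_{r/(r-2)}(\operatorname{tr})$. Put $Z=\mathfrak m(a_{\rm L},b_{\rm R})$, and for $0\le\operatorname{Re}\zeta\le1$ consider
$$G(\zeta)=Z^{\zeta/2}\big(\rho^{\delta(\zeta)}\,\partial x(\zeta)\,\rho^{\delta(\zeta)}\big),\qquad\delta(\zeta)=\frac{1-\zeta}4+\frac\zeta{2r},$$
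with powers of $Z$ taken on its support. The right side of (4.4) is $\|G(\theta)\|^2$.

We have $\|G(it)\|\le\|\partial x(it)\|_{2,P}$. We also have $\|G(1+it)\|^2\le A_P(x(1+it))$, by (4.3) applied to conjugates of $a$ and $b$ by imaginary powers of $\rho$. The three lines lemma now gives (4.2).

*Integration.* Return to $M$. For $\xi\in\Omega$ we have $\|\xi\|_{r,P_\epsilon}^2=2\epsilon\|\xi\|_r^2+O(\epsilon^2)$, uniformly on bounded subsets of finite-dimensional spaces. Moreover $\|\partial x(it)\|_2^2$ and $A(x(1+it))$ are both at most $\sum kW_{k,\omega}^\theta\|x_{k,\omega}\|_2^2$. Apply (4.2) to $P_tx$ and let $\epsilon\to0$. This gives
$$-\frac d{dt}\|P_tx\|_p^2\le\sum_{k,\omega}2k\,e^{-2kt}\,W_{k,\omega}^\theta\|x_{k,\omega}\|_2^2$$
for almost every $t$. The function $t\mapsto\|P_tx\|_p^2$ is Lipschitz and tends to $|h(x)|^2$. Integrating over $(0,\infty)$ completes the proof. ∎

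### 4.3. Optimal times

**Theorem 4.3.** *Assume that $3\le p<\infty$, or that $2<p<3$ and $\|F\|^2\le e/2$. Then*
$$\|x\|_p^2\le\sum_{k\ge0}B_p^{\ell_k}\,\|x_k\|_2^2\qquad(x\in\mathcal O).\tag{4.5}$$
*Consequently $T_t:L_2(O_F^+)\to L_p(O_F^+)$ is a contraction if and only if $t\ge\frac{N_q}2\log B_p$.*

*Proof.* The last assertion follows from (4.5) and Lemma 4.1. To build the maps $\xi_s,\eta_s$ we use the following identities. For $a,b>0$, the numbers $c'=H_s(a,b)/a$ and $c''=H_s(a,b)/b$ satisfy
$$sc'+(1-s)c''=1,\qquad sa\,c'^2+(1-s)b\,c''^2=H_s(a,b).\tag{4.6}$$

**The case $p\ge3$.** Put $B=B_p$, $w_k=B^{\ell_k}$, $g=e^{\beta(1/2-1/p)}$ and $S=B/g$. With $\mu=e^{-\beta/p}$ we have $g^2=\mu^{2-p}$ and $S=\frac{1-\mu^{p-1}}{1-\mu}\ge1$. Therefore $g^2-S^{-1}=\mu^{1-p}(1-S^{-1})$, which also holds when $\beta=0$. Since $z\le\mu^p$,
$$z\,(g^2-S^{-1})\le1-S^{-1}.\tag{4.7}$$

We claim that, for every $(k,\omega)$ and $0\le c_1\le\dots\le c_k$,
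$$\sum_{i=1}^kw_{k-i}\,g^{K(i)}E_i(c)\le\frac{w_k}B\sum_{i=1}^kg^{\kappa_i}c_i^2 .\tag{4.8}$$
Put $V=w_{k-1}g^{\kappa_1}$, and $V_i=w_{k-1}g^{\kappa_i}/S\le V$ for $i\ge2$. The weight of $E_1(c)$ in (4.8) is $V$. For $i\ge2$ the weight of $E_i(c)$ is at most $V_i$, because $w_{k-i}\le w_{k-1}B^{1-i}$ and $K(i)\le i-1+\kappa_i$.

With $\epsilon=z(1+\tau_k)$, Lemma 3.4 bounds the left side of (4.8) by
$$V\sum_iE_i(c)-\sum_{i\ge2}(V-V_i)E_i(c)\le Vc_1^2+\sum_{i\ge2}\big(V_i+\epsilon(V-V_i)\big)c_i^2 .$$
Since $\kappa_1-\kappa_i\le2$, inequality (4.7) gives
$$\frac{V_i+\epsilon(V-V_i)}{w_{k-1}g^{\kappa_i}}\le S^{-1}+\epsilon(g^2-S^{-1})\le1+\tau_k(1-S^{-1})\le S^{\tau_k}\le B^{\tau_k}.$$
As $w_{k-1}B^{\tau_k}=w_k/B$, this proves (4.8).

We now prove (4.5) on $\mathcal O_{\le n}$ by induction, the case $n=0$ being trivial. For each $(k,\omega)$, let $c_i'$ and $c_i''$ be given by (4.6) with $(a,b)=(g^{-\kappa_i},g^{\kappa_i})$. Put
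$$\xi_s(x)=\sum_{k,\omega}\sum_ic_i'\,\partial_ix_{k,\omega},\qquad\eta_s(x)=\sum_{k,\omega}\sum_ic_i''\,\partial_ix_{k,\omega}.$$
Then $s\xi_s+(1-s)\eta_s=\partial$.

The sequence $c_i''=(sg^{2\kappa_i}+1-s)^{-1}$ is nondecreasing. By the induction hypothesis, Lemma 3.5 and (4.8),
$$\|\eta_s(x)\|_p^2\le\sum_{k,\omega}\frac{w_k}B\|x_{k,\omega}\|_2^2\sum_ig^{\kappa_i}c_i''^2 .$$
The sequence $c_i'$ is nonincreasing. By (3.4), taking adjoints reverses its order. It also changes $\omega$ into $-\omega$, and hence $\kappa_i$ into $-\kappa_{k+1-i}$. The same argument therefore gives
$$\|\xi_s(x)^*\|_p^2\le\sum_{k,\omega}\frac{w_k}B\|x_{k,\omega}\|_2^2\sum_ig^{-\kappa_i}c_i'^2 .$$
Using (4.6) and $\mathfrak m(g^{-\kappa},g^\kappa)=B_p(\kappa\beta)\le B$ for $|\kappa|\le1$, we obtain
$$A(x)\le\sum_{k,\omega}\frac{w_k}B\|x_{k,\omega}\|_2^2\sum_{i=1}^k\mathfrak m(g^{-\kappa_i},g^{\kappa_i})\le\sum_{k,\omega}k\,w_k\|x_{k,\omega}\|_2^2 .$$
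Proposition 4.2 closes the induction.

**The case $2<p<3$.** Now $r=4$ and $g=e^{\beta/4}=\|F\|$. Put $\tau=\tau_2$, so that $\frac23z\le\tau\le\frac23$, and put $C=2(1+\tau)$. We first prove by induction on $n$ that
$$\|x\|_4^2\le\sum_kg^ko_k\|x_k\|_2^2\quad\text{on }\mathcal O_{\le n},\qquad\text{where }o_0=1,\ \ o_k=3C^{k-1}\ (k\ge1).\tag{4.9}$$

For $c=(1,\dots,1)$ we have $\sum_iE_i(c)\le k$ and $E_1(c)=k\pi_k$, where
$$\pi_k=\frac{1-z^{k+1}}{k(1-z)(1+z^k)}\le\frac{1+z+\dots+z^{k-1}}k .$$
We check that $\pi_ko_{k-1}+(1-\pi_k)o_{k-2}\le C^{k-1}$ for $k\ge2$. For $k=2$ this reads $1+2\pi_2\le C$, and indeed $1+2\pi_2\le2+z\le C$. For $k\ge3$ it reads $3\pi_k(C-1)\le C^2-3$. This holds because $3\pi_k\le1+3\tau$ and $(1+3\tau)(1+2\tau)\le1+8\tau+4\tau^2$.

Assume (4.9) on $\mathcal O_{\le n-1}$. The sequence $o_k$ increases and $K(i)\le i$. So Lemma 3.5 gives, for $x\in\mathcal O_{\le n}$ and nonnegative scalars $c_{k,\omega}$,
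$$\Big\|\sum c_{k,\omega}\,\partial x_{k,\omega}\Big\|_4^2\le\sum k\,c_{k,\omega}^2\,\Lambda_{k,\omega}\|x_{k,\omega}\|_2^2,$$
where $\Lambda_{1,\omega}=e^{-\omega/4}$ and $\Lambda_{k,\omega}=g^kC^{k-1}$ for $k\ge2$. Define $\xi_s$ and $\eta_s$ on each component as $c'\partial$ and $c''\partial$, using (4.6) with $(a,b)=(\Lambda_{k,-\omega},\Lambda_{k,\omega})$. Then the hypothesis of Proposition 4.2 holds with
$$W_{k,\omega}=\mathfrak m(\Lambda_{k,-\omega},\Lambda_{k,\omega}),$$
both for the exponent $4$ and for any exponent in $(2,3)$.

For the exponent $4$ we have $\mathfrak m(1,1)=3$, so $W_{k,\omega}\le g^ko_k$. This closes the induction for (4.9).

For the exponent $p$ we get $W_{1,\omega}^\theta=B_p(\omega)\le B_p$, and $W_{k,\omega}^\theta=(p-1)(g^kC^{k-1})^\theta$ for $k\ge2$. Since $g^2\le e/2$, for $k\geq 2$ we have
$$g^kC^{k-1}\le(g^2C)^{k-1}\le e^{(k-1)(1+\tau)}\le e^{\ell_k-1}.$$
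Finally $e^\theta\le p-1\le B_p$. Hence $W_{k,\omega}^\theta\le B_p^{\ell_k}$, and (4.5) follows from Proposition 4.2. ∎

**Corollary 4.4.**

1. *Let $1<p\le2\le r<\infty$. Assume that $\|F\|^2\le e/2$, or that neither $p'$ nor $r$ lies in $(2,3)$. Then $\|T_t\|_{L_p\to L_r}\le1$ if and only if $t\ge\frac{N_q}2\log(B_r/B_p)$.*
2. *For every $F$ and $2<p<3$, the optimal time from $L_2$ to $L_p$ lies between $\frac{N_q}2\log B_p$ and $\frac32\log2<1.04$ times this number.*

*Proof.* The lower bounds are given by Lemma 4.1. For (1), factor through $L_2$ and use the symmetry of $T_t$.

For (2), put $\kappa=\frac12-\frac1p$. Stein interpolation between $L_2$ and $L_3$ shows that the time $6\kappa\cdot\frac{N_q}2\log B_3$ suffices. With $\Xi=\beta\coth(\beta/4)$, differentiation in $\kappa$ gives
$$\log B_p=\Xi\int_0^\kappa\Big(1-\frac{\sinh^2(v\beta/2)}{\sinh^2(\beta/4)}\Big)^{-1}dv ,$$
interpreted by continuity at $\beta=0$. The integrand lies between $1$ and $(1-4v^2)^{-1}$. So $\log B_p\ge\Xi\kappa$ and $\log B_3\le\frac14\Xi\log2$. ∎

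We finally consider the one-sided norms $\|x\rho^{1/p}\|_{L_p(M)}$, which are those of [BVY21].

**Corollary 4.5.** *Under the assumptions of Theorem 4.3, let $\hat t_p$ be the optimal time for the one-sided norms, and put $g=\|F\|^{2-4/p}$. Then*
$$\frac{N_q}2\log\Big(B_p\,\frac{g+g^{-1}}2\Big)\le\hat t_p\le\frac{N_q}2\log(B_p\,g).$$

*Proof.* By (2.3) and (4.5),
$$\|T_t(x)\rho^{1/p}\|_{L_p(M)}^2\le\sum_{k,\omega}\big(B_pe^{-2t/N_q}\big)^{\ell_k}e^{\omega(\frac12-\frac1p)}\,h(x_{k,\omega}^*x_{k,\omega}).$$
Since $e^{\omega(1/2-1/p)}\le g^k\le g^{\ell_k}$, the upper bound follows.

For $\beta=0$ the lower bound is Lemma 4.1. Otherwise, in the notation of its proof, take $x=1+\epsilon(ge^{\beta/2p}y_++g^{-1}e^{-\beta/2p}y_-)$. With $c=\frac12(g+g^{-1})$ we have $h(x^*x)=1+c\epsilon^2$ and
$$\|T_t(x)\rho^{1/p}\|_{L_p(M)}=\big\|1+\epsilon e^{-t/N_q}(gy_++g^{-1}y_-)\big\|_p .$$
Suppose $T_t$ is a contraction. Pairing with $x_{p'}(\epsilon')$ and using (4.1) gives
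$$c\,e^{-t/N_q}\epsilon\epsilon'\le\tfrac12c\,\epsilon^2+\tfrac12B_p^{-1}\epsilon'^2$$
for all real $\epsilon,\epsilon'$. Hence $e^{2t/N_q}\ge cB_p$. ∎

These results suggest the following analogue of [Wu26, Conjecture 3.14].

**Conjecture 4.6.** *For every $F$ and all $1<p\le r<\infty$, the optimal time from $L_p(O_F^+)$ to $L_r(O_F^+)$ is $\frac{N_q}2\log(B_r/B_p)$.*

*Remark.* The conjecture holds in the Kac case by [Zh26] and in the cases of Corollary 4.4(1). Its lower bound always holds, by Lemma 4.1. The threshold $3$ in Theorem 4.3 comes from the method: for $2<p<3$ the function $t\mapsto\phi(t^{1/(p-2)},1)$ is no longer operator monotone.

## References

- [BhVoZa15] J. Bhowmick, C. Voigt, J. Zacharias, *Compact quantum metric spaces from quantum groups of rapid decay*, J. Noncommut. Geom. 9 (2015).
- [BrCo18] M. Brannan, B. Collins, *Highly entangled, non-random subspaces of tensor products from quantum groups*, Comm. Math. Phys. 358 (2018).
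- [BrRu17] M. Brannan, Z.-J. Ruan, *$L_p$-representations of discrete quantum groups*, arXiv:1404.4133.
- [BVY21] M. Brannan, R. Vergnioux, S.-G. Youn, *Property RD and hypercontractivity for orthogonal free quantum groups*, arXiv:1911.04682.
- [CiFrKu14] F. Cipriani, U. Franz, A. Kula, *Symmetries of Lévy processes on compact quantum groups, their Markov semigroups and potential theory*, J. Funct. Anal. 266 (2014).
- [DFY14] K. De Commer, A. Freslon, M. Yamashita, *CCAP for universal discrete quantum groups*, Comm. Math. Phys. 331 (2014).
- [FHLUZ17] U. Franz, G. Hong, F. Lemeux, M. Ulrich, H. Zhang, *Hypercontractivity of heat semigroups on free quantum groups*, J. Operator Theory 77 (2017).
- [Ha78] U. Haagerup, *An example of a non nuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1978/79).
- [HJX10] U. Haagerup, M. Junge, Q. Xu, *A reduction method for noncommutative $L_p$-spaces and applications*, Trans. Amer. Math. Soc. 362 (2010).
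- [HiKo99] F. Hiai, H. Kosaki, *Means for matrices and comparison of their norms*, Indiana Univ. Math. J. 48 (1999).
- [Ko84] H. Kosaki, *Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces*, J. Funct. Anal. 56 (1984).
- [KuAn80] F. Kubo, T. Ando, *Means of positive linear operators*, Math. Ann. 246 (1980).
- [LeRi11] H. H. Lee, É. Ricard, *Hypercontractivity on the $q$-Araki–Woods algebras*, Comm. Math. Phys. 305 (2011).
- [Ve07] R. Vergnioux, *The property of rapid decay for discrete quantum groups*, J. Operator Theory 57 (2007).
- [Wu26] J. Wu, *Sharp logarithmic Sobolev inequalities for $q$-Araki–Woods Ornstein–Uhlenbeck semigroups*, arXiv:2610.33686.
- [XiZh26] Xie, Zhang, *Sharp hypercontractivity for free group von Neumann algebras*, arXiv:2606.03423.
- [Ya26] G. Yao, *Sharp quantum logarithmic Sobolev inequalities via semigroup interpolation*, arXiv:2610.25180.
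- [Yo21] S.-G. Youn, *Strong Haagerup inequalities on non-Kac free orthogonal quantum groups*, arXiv:2109.01964.
- [Zh26] H. Zhang, *Sharp hypercontractivity for free orthogonal quantum groups of Kac type*, arXiv:2606.29694.
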